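# Lifetime of edge universality for noninteracting fermions in an anharmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gas of $N$ noninteracting fermions in $d=1$ is quenched from its ground state into an anharmonic trap. We determine how long its edges keep their equilibrium form, and what replaces that form. At generic points of the moving Fermi surf, we prove that the Wigner function keeps its Airy profile for $t\ll N^{2/3}$. At $t\sim N^{2/3}$ the profile becomes an explicit periodic function. The edge in real space changes much sooner: the Tracy–Widom law for the rightmost fermion holds for $t\ll N^{4/9}$ and is lost at $t\sim N^{4/9}$. It gives way to gap probabilities of the sine kernel and, for $t\gg N^{1/2}$, to a Rayleigh law. This last law holds at most later times and agrees with the Generalized Gibbs Ensemble (GGE). All crossover functions are obtained explicitly.

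---

The edge of a trapped Fermi gas in its ground state is closely tied to random matrix theory [1]. In a smooth one-dimensional trap, the fermions near the edge are described by the Airy kernel, and the rightmost one follows the Tracy–Widom (TW) distribution [2]. The universality of this kernel is now a theorem [3]. In phase space, the Wigner function is close to $1/2\pi\hbar$ inside the Fermi volume. It drops to zero across the boundary, the Fermi surf, with the profile [4,5]

$$
\mathcal W(a)=\int_{2^{2/3}a}^{\infty}{\rm Ai}(u)\,du .\tag{1}
$$

Dean, Le Doussal, Majumdar and Schehr [6] asked whether these properties survive a quench. They obtained the Airy kernel and the TW law for harmonic traps, where the evolution is a rescaling. For general traps they found, by a formal expansion, that (1) persists with a modified width (see also [7]). They left open the time over which this holds, as well as the relation between late-time correlations and the GGE.

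The Airy kernel has since been found at a front released from an inverse power law potential [8]. The late-time winding of the Fermi volume has been studied with the classical Liouville equation [9,10], which does not give the quantum fluctuations of the edge. For a single semiclassical wave function, Berry and Balazs [11] predicted heuristically that the Wigner function stops resolving a winding curve after a time $\hbar^{-2/3}$.

Here we prove the scaling form of [6] up to its sharp lifetime, which has the Berry–Balazs exponent, and compute the profile that succeeds it. We then obtain the law of the rightmost fermion in a general anharmonic trap, from $t=0$ to arbitrarily late times. It involves two shorter time scales which, to our knowledge, have not been identified before.

The single particle Hamiltonians before and after the quench are

$$
H_0=\frac{p^2}{2}+V_0(x),\qquad H=\frac{p^2}{2}+V(x).
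$$

Both potentials are smooth and confining: each is bounded below by $c|x|^\nu-C$ and has all derivatives $O(1+|x|^\nu)$, for some $\nu>0$. We assume that $V'$ has a single zero and that the Fermi energy $\mu>\min V_0$ is not a critical value of $V_0$. The state at time $t$ is determinantal, with kernel

$$
P_t=e^{-itH/\hbar}\,\mathbb 1(H_0\le\mu)\,e^{itH/\hbar}.
$$

The Weyl symbol of $P_t$ is $2\pi\hbar W(x,p,t)$, where $W$ is the Wigner function. The rightmost position obeys

$$
{\rm Prob}(x_{\max}\le x)=\det(1-QP_tQ),\qquad Q=\mathbb 1(\hat x>x).\tag{2}
$$

We let $\hbar\to0$ at fixed $\mu$, so that $N\sim1/\hbar$, and allow $t$ to depend on $\hbar$. If $V_0$ and $V$ are homogeneous of the same degree, a rescaling makes this equivalent to large $N$ at fixed $\hbar$, with $t$ counted in classical periods. Throughout, $\ll$ means that the ratio tends to $0$, $\simeq$ that it tends to $1$, and $\sim$ that it stays between positive constants.

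Let $(I,\theta)$ be the action-angle variables of $H=E(I)$, with $\theta=0$ at the right turning point and frequency $\omega=E'(I)$. Writing $H_0-\mu=g(I,\theta)$, the transported Fermi volume is

$$
\Omega_t=\{S\le0\},\qquad S=g(I,\theta-\omega(I)t).
$$

We begin with the Wigner function. Follow a point $z^0=(I^0,\theta^0)$ of the initial surf along its trajectory $z^t$. At $z^t$ define, with real cube roots,

$$
G=S_{xx}S_p^2-2S_{xp}S_xS_p+S_{pp}S_x^2,\qquad e_t=\Big(\frac{\hbar^2G}{2}\Big)^{1/3},
$$

$$
\mathbf n=\frac{e_t\nabla S}{|\nabla S|^2},\qquad \mathbf v=\frac{\hbar}{e_t}(-S_p,S_x),\qquad 
\tau_t=t\,\frac{\omega'}{\omega}\Big[\frac{\hbar^2}{2}(p^2V''+V'^2)\Big]^{1/3}.
$$

The vectors $\mathbf n$ and $\mathbf v$ span a cell of area $\hbar$ aligned with the surf. Let $\chi(u)=\sum_k\chi_ke^{iku}$ equal $1$ if $(I^0,\theta^0+u)\in\Omega_0$, and $0$ otherwise.

**Result 1.** *Suppose that $\omega'(I^0)\ne0$, and that the orbit $I=I^0$ meets the initial surf finitely many times, transversally at $z^0$. Let $|G|\ge c(1+t)^3$ and put $a=y+\xi^2$. Then, as tempered distributions in $(y,\xi)$,*

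$$
2\pi\hbar\,W(z^t+y\mathbf n+\xi\mathbf v,t)\to
\begin{cases}
\mathcal W(a), & t\ll\hbar^{-2/3},\ G>0,\\
1-\mathcal W(a), & t\ll\hbar^{-2/3},\ G<0,\\
\sum_k\chi_k\,e^{-ik\tau a-ik^3\tau^3/12}, & t\sim\hbar^{-2/3},\ \tau_t\to\tau\neq0.
\end{cases}\tag{3}
$$

The condition on $G$ excludes inflection points, and it is automatic at large $t$ if $V''>0$. Where the surf is a graph $p_+(x,t)$, one has $e_t/S_p=-(\hbar^2\partial_x^2p_+/2)^{1/3}$, which is the width found in [6]. That prediction therefore survives long after the surf has wound into a spiral.

The last line of (3) is periodic in $a$, so the lifetime $N^{2/3}$ is sharp. This profile is the square wave $\chi$ evolved by the linear KdV equation, which is piecewise constant when $\tau^3/\pi$ is rational [12]. Its mean $\chi_0$ is the classical GGE occupation of the orbit.

We turn to the rightmost fermion. Let $I_*$ be the largest action in $\Omega_0$. We assume $\gamma=|\omega'(I_*)|\neq0$. We also assume that $I_*$ is attained at finitely many nondegenerate points $\theta_j$, which we call tips. Near a tip the initial surf is

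$$
I=I_*-\tfrac12\kappa_j(\theta-\theta_j)^2+O(|\theta-\theta_j|^3),\qquad\kappa_j>0 .
$$

An example is $V_0=x^4$, $V=2x^4$, which has two tips.

Let $x_*$ be the right turning point of the orbit $I_*$, and set

$$
F=V'(x_*),\qquad\omega_*=\omega(I_*),\qquad\kappa=\frac{F^2}{\omega_*^3},\qquad\epsilon=\Big(\frac{\kappa\hbar^2}{2}\Big)^{1/3}.
$$

For $x$ to the right of the trap minimum, define $J(x)$ by $E(I_*-J)=V(x)$. Near $x_*$ one has $J\simeq F(x_*-x)/\omega_*$.

At large $t$ each tip is drawn out into a thin spiral. The arms of these spirals cross $\theta=0$ at actions $I_*-J_m$. The $J_m$ are the solutions, in a fixed neighbourhood of $0$, of

$$
\theta_j+\omega(I_*-J_m)\,t\in2\pi\mathbb Z\quad\text{for some tip } j=j_m .
$$

We order them as $\dots<J_0\le0<J_1<J_2<\dots$; their spacing is $\sim1/t$. The thickness of the outermost arm, in units of the quantum width $\epsilon$, is

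$$
\Lambda_t=\frac{\sqrt{8J_1/\kappa_{j_1}}}{\gamma\,t\,\epsilon}.\tag{4}
$$

For $J_1\sim1/t$ this gives $\Lambda_t\sim(N^{4/9}/t)^{3/2}$. Let $x_e(t)$ denote the largest value of $x$ on $\Omega_t$.

**Result 2.** *Consider either of two situations.*

*(i) The time $t$ has a finite limit, at which the surf has a unique rightmost point, with nonzero curvature. Set $\Lambda=\infty$, and $w=e_t/S_x$ at the rightmost point.*

*(ii) The time satisfies $1\ll t\le C\hbar^{-4/9}$, all $|J_m|\ge c/t$, and $\Lambda_t\to\Lambda\in(0,\infty]$. Set $w=(\hbar^2/2F)^{1/3}$.*

*Then*

$$
{\rm Prob}\big(x_{\max}\le x_e(t)+ws\big)\to\det(1-K_\Lambda)_{L^2(s,\infty)},\qquad
K_\Lambda(y,y')=\int_0^\Lambda{\rm Ai}(y+u){\rm Ai}(y'+u)\,du .\tag{5}
$$

The condition on the $J_m$ removes the moments when a tip passes the turning point, a fraction $O(c)$ of each period. For $t\ll N^{4/9}$ one has $\Lambda=\infty$, and (5) is the TW law. For $t\sim N^{4/9}$ the kernel is a difference of two Airy kernels. The mean number of fermions beyond $s$ then grows like $|s|^{1/2}$ as $s\to-\infty$, instead of $|s|^{3/2}$.

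At later times the arms are thinner than $\epsilon$. The classical number of fermions of arm $m\geq1$ lying beyond $x$ is

$$
n_m(x)=\frac{4}{\pi\hbar\gamma t}\sqrt{\frac{J_m\,(J(x)-J_m)_+}{\kappa\,\kappa_{j_m}}}.\tag{6}
$$

Let $\mathcal F_{\sin}(n)$ be the Fredholm determinant $\det(1-K_{\sin})$ on $[0,n]$, with $K_{\sin}(y,y')=\sin\pi(y-y')/\pi(y-y')$. This is the gap probability in the bulk of the Gaussian unitary ensemble [13].

**Result 3.** *For $\hbar^{-4/9}\ll t\ll\hbar^{-2/3}$, uniformly in $x$,*

$$
{\rm Prob}(x_{\max}\le x)=\prod_{m\ge1}\mathcal F_{\sin}\big(n_m(x)\big)+o(1).\tag{7}
$$

Each arm thus acts as an independent homogeneous Fermi gas. A static analogue, with independent sine processes arising from thin blocks of oscillator levels, appears in [14].

For $t\ll N^{1/2}$ and $J_1\sim1/t$, only the first factor in (7) matters. For $t\gg N^{1/2}$ every $n_m$ is small, and the product becomes $\exp(-\sum_m n_m)$. The arms of each tip are spaced by $2\pi/\gamma t$, so this Riemann sum tends to

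$$
\bar n(x)=\frac{F\,(x_*-x)_+^2}{4\pi\hbar}\sum_j\frac1{\sqrt{\omega_*\kappa_j}}.\tag{8}
$$

Hence $x_*-x_{\max}$ has a Rayleigh distribution. Quantum recurrences prevent this from holding at every later time, but it holds at most times in any long enough window.

**Result 4.** *If $\mathcal T\gg\hbar^{-1/2}\log(1/\hbar)$, then, uniformly in $t_0\ge0$,*

$$
\frac1{\mathcal T}\int_{t_0}^{t_0+\mathcal T}dt\ \sup_x\Big|{\rm Prob}(x_{\max}(t)\le x)-e^{-\bar n(x)}\Big|\to0 .\tag{9}
$$

*Moreover, on the scale $\hbar^{1/2}$ around $x_*$, the infinite-time averaged state and the GGE converge to the same Poisson process, with mean number $\bar n(x)$ beyond $x$.*

Here the GGE is the determinantal process whose kernel is the diagonal part of $P_0$ in the eigenbasis of $H$. Result 4 thus answers the GGE question of [6] for the statistics at the edge.

In conclusion, the rightmost fermion passes through the following regimes, with lengths measured in units of the size of the cloud.

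| Time | Fluctuations of $x_{\max}$ | Limit law |
|---|---|---|
| $t\ll N^{4/9}$ | $N^{-2/3}$ | Tracy–Widom |
| $t\sim N^{4/9}$ | $N^{-2/3}$ | $\det(1-K_\Lambda)$ |
| $N^{4/9}\ll t\ll N^{1/2}$ | $t^3N^{-2}$ | one sine-kernel gap probability |
| $t\sim N^{1/2}$ | $N^{-1/2}$ | the product (7) |
| $t\gg N^{1/2}$ (most times, from $N^{2/3}$ on) | $N^{-1/2}$ | Rayleigh |

For $N^{1/2}\ll t\ll N^{2/3}$ the edge in real space has already relaxed to the GGE, while the Fermi surf still has its zero temperature profile. Pointwise convergence in (3), nongeneric points and finite temperature remain to be treated. The proofs follow.

---

# Supplemental material

## I. Semiclassical tools

### A. Known results

We use four published facts.

**(K1) Semiclassical calculus** [15]. A smooth function of $H_0$ that is constant at high energy is a pseudodifferential operator. For bounded times, its evolution under $H$ has the classically transported Weyl symbol, up to $O(\hbar)$ in $C^\infty$. Spectral projectors of $H_0$, $H$ and $\hat x$ on fixed closed intervals are microlocalized in their classical regions. In particular, if two such regions are disjoint and one is compact, the product of the projectors has norm $O(\hbar^\infty)$.

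**(K2) Quantum action-angle theorem** [16]. Let $\phi_\ell,E_\ell$, $\ell\ge0$, be the eigenfunctions and eigenvalues of $H$, and let $I_\ell=\hbar(\ell+\frac12)$. Near any orbit with $I>0$,

$$
E_\ell=\mathcal E_\hbar(I_\ell)+O(\hbar^\infty),\qquad \mathcal E_\hbar=E+O(\hbar^2)\ \text{ in } C^\infty .
$$

The phases of the $\phi_\ell$ can be chosen so that every pseudodifferential operator $\hat b$ with principal symbol $b$ satisfies there

$$
\langle\phi_\ell,\hat b\,\phi_{\ell'}\rangle=\tilde b_{\ell-\ell'}\Big(\frac{I_\ell+I_{\ell'}}2\Big)+O(\hbar^\infty).
$$

Here $\tilde b=\sum_k\tilde b_k(I)e^{ik\theta}=b+O(\hbar)$ in $C^\infty$. Away from the orbit we extend these functions with bounded derivatives.

**(K3) Grümm's theorem** [17]. If $A_n\to A$ and $A_n^*\to A^*$ strongly, and $\|A_n\|_1\to\|A\|_1<\infty$, then $A_n\to A$ in trace norm. In particular, Fredholm determinants converge.

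**(K4) Van der Corput's bound** [18]. If $|\Psi''|\sim\lambda$ on an interval of length $D\geq1$, the sum of $e^{i\Psi(\ell)}$ over its integers is $O(D\lambda^{1/2}+\lambda^{-1/2})$.

To work with bounded operators, we compose $H_0-\mu$, and $\hat x$ when it defines $Q$, with a smooth nondecreasing function that is the identity on a large interval and constant near $\pm\infty$. This changes neither $P_t$ nor $Q$. Thus $P_t=\mathbb 1(\hat S\le0)$, where $\hat S$ is the evolved, truncated $H_0-\mu$.

Evolution multiplies the matrix element with $\ell-\ell'=k$ and midpoint $I$ by $e^{-it(E_\ell-E_{\ell'})/\hbar}$. By Taylor's formula,

$$
(E_\ell-E_{\ell'})/\hbar=k\omega(I)+O(\hbar^2|k|^3),\tag{S1}
$$

and the same bound holds for all $I$-derivatives of the remainder. The Fourier coefficients in (K2) decay rapidly in $k$. Hence for $t\le1/\hbar$ the operator $\hat S$ has the representation (K2), with

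$$
\tilde S=\tilde g(I,\theta-\omega(I)t),\qquad\tilde g=g+O(\hbar)\ \text{ in }C^\infty .\tag{S2}
$$

### B. Limits on a cell of area $\hbar$

A *frame* is an affine map $\zeta=(Y,\Xi)\mapsto z(\zeta)$ into the $(x,p)$ or $(\theta,I)$ plane, whose linear part has determinant $\hbar$ and entries $O(\hbar^c)$ for some $c>0$. Let $\mathcal M$ be the unitary (metaplectic) operator implementing it, with $[Y,\Xi]=i$.

For a Cartesian frame put $Z=\mathcal M$. For an action-angle frame, $\mathcal Mf$ is a function of $I$, on which $\theta$ acts as $i\hbar\partial_I$, and we put

$$
Zf=\sqrt\hbar\sum_{\ell\ge0}(\mathcal Mf)(I_\ell)\,\phi_\ell .
$$

Uniformly on bounded subsets of the Schwartz space $\mathscr S$,

$$
\langle Zf,Zf'\rangle=\langle f,f'\rangle+O(\hbar^\infty),\qquad
\hat b\,Zf=Z\,(\tilde b\circ z)^{\rm w}f+O(\hbar^\infty),\tag{S3}
$$

where ${\rm w}$ denotes Weyl quantization. For action-angle frames, the first identity follows from Poisson summation. The second follows from (K2), because the Weyl operator of $\tilde b$ maps $u(I)$ to $\sum_k\tilde b_k(I-\hbar k/2)\,u(I-\hbar k)$. For Cartesian frames both identities are exact, with $\tilde b$ the Weyl symbol.

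Orthonormalizing the images of a slowly growing number of Hermite functions, and completing the basis, gives unitaries $U$ with $\|(U-Z)f\|\to0$ for all $f\in\mathscr S$.

Call a family of symbols *tame* if the symbols and each of their derivatives are $O((1+|\zeta|)^4)$, uniformly in the family. Their Weyl operators are then equicontinuous on $\mathscr S$. They converge on $\mathscr S$ if the symbols converge pointwise.

**Lemma 1.** *Let $\hat b$ be self-adjoint and $\Delta\ge\hbar$.*

*(a) Suppose that $(\tilde b\circ z-\lambda)/\Delta$ is tame and converges to $b_\infty$, with $b_\infty^{\rm w}$ essentially self-adjoint on $\mathscr S$. Then $U^*(\hat b-\lambda)U/\Delta\to b_\infty^{\rm w}$ in the strong resolvent sense. If $0$ is not an eigenvalue of $b_\infty^{\rm w}$, then $U^*\mathbb 1(\hat b\le\lambda)U\to\mathbb 1(b_\infty^{\rm w}\le0)$ strongly.*

*(b) Suppose that $\hat b$ is bounded and $(\tilde b\circ z-b(z(0)))/\Delta$ is tame. Then, for $f\in\mathscr S$ and every $q$,*

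$$
\big\|\mathbb 1\big(|\hat b-b(z(0))|\ge d\big)Zf\big\|\le C_q(\Delta/d)^q .
$$

*Proof.* (a) By (S3), the vectors $U^*Zf$ tend to $f$ and their images tend to $b_\infty^{\rm w}f$. This is graph convergence on a core, which implies both statements [19].

(b) Iterating (S3) gives $\|(\hat b-b(z(0)))^qZf\|\le C_q\Delta^q$. The spectral theorem concludes. ∎

Resolvent convergence was used in a similar way for equilibrium kernels in [20].

Fix a unit vector $f\in\mathscr S$ and the linear part of a frame. Let $\psi_z=Zf$ for the frame centred at $z$, and set

$$
T[\mathcal D]=\int_{\mathcal D}\frac{dz}{2\pi\hbar}\,|\psi_z\rangle\langle\psi_z| .\tag{S4}
$$

When $\mathcal D$ is the whole plane, or the whole cylinder $I\in\mathbb R$, integrating first over $p$ or $\theta$ gives $T[\mathcal D]=1$.

At large $t$ we use frames tangent to the surf at a point $(I_c,\theta_c)$:

$$
\vartheta=\theta-\theta_c,\qquad\iota=I-I_c-\sigma\vartheta,\qquad\iota=\varepsilon Y,\qquad\vartheta=-\frac{\hbar}{\varepsilon}\,\Xi .\tag{S5}
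$$

Here $\sigma=-S_\theta/S_I$ at the centre, and $|\varepsilon|\sim\hbar^{2/3}$. Thus $S=S_\vartheta=0$ at the centre. If $\sigma=O(1/t)$, then (S2) gives, everywhere,

$$
|\partial_\iota^i\partial_\vartheta^jS|\le C_{ij}t^i,\qquad|\partial_\iota^i\partial_\vartheta^j(\tilde S-S)|\le C_{ij}\hbar\,t^i .\tag{S6}
$$

## II. Wigner function near the Fermi surf

We prove Result 1. By passing to subsequences, it suffices to treat bounded $t$ and $t\to\infty$.

### A. Bounded times

Use the Cartesian frame $z^t+y\mathbf n+\xi\mathbf v$. By construction,

$$
dS(\mathbf n)=e_t,\qquad dS(\mathbf v)=0,\qquad d^2S(\mathbf v,\mathbf v)=2e_t .
$$

Also $|\mathbf n|\sim\hbar^{2/3}$ and $|\mathbf v|\sim\hbar^{1/3}$. By (K1), $\tilde S/e_t$ is tame and tends to $y+\xi^2$. Lemma 1(a) shows that $P_t$ tends strongly to $\Theta(\hat y+\hat\xi^2)$. Here $\Theta$ is the indicator of $(-\infty,0]$ if $G>0$, and of $[0,\infty)$ if $G<0$.

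### B. Large times

At $z^t$ we have $S_I=g_I-t\omega'g_\theta$. Transversality gives $|S_I|\sim t$ and $\sigma=O(1/t)$. Write $G[u]$ for the expression $G$ built from a function $u$. The chain rule gives

$$
G=S_I^3\,G[\iota]+S_I^2S_{\vartheta\vartheta}=S_I^3\Big(\frac{p^2V''+V'^2}{\omega^3}+O(1/t)\Big).\tag{S7}
$$

Use the frame (S5) with $\varepsilon=e_t/S_I$. The hypothesis on $G$ gives $|\varepsilon|\sim\hbar^{2/3}$, and (S7) gives $t\omega'\varepsilon\simeq\tau_t$.

Suppose $t\ll\hbar^{-2/3}$. By (S6), the $\zeta$-derivatives of $\tilde S/e_t$ of order two or more are

$$
O\Big(\frac{(t|\varepsilon|+|\varepsilon|^{1/2})^2}{t|\varepsilon|}\Big)=O\big(t|\varepsilon|+1/t\big)\to0 .
$$

Hence $\tilde S/e_t$ is tame and tends to $Y$. If instead $\tau_t\to\tau\ne0$, then $\tilde S$ itself is tame and tends to $g(I^0,\theta^0-\tau Y)$, whose zeros are isolated. In both cases Lemma 1(a) gives $U^*P_tU\to\Theta(Y)$. In the first case $\Theta$ is as above, and in the second $\Theta(Y)=\chi(-\tau Y)$.

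We now return to the linear coordinates $y,\xi$. At $z^t$,

$$
d\iota(\mathbf n)=\varepsilon,\qquad d\iota(\mathbf v)=0,\qquad d\vartheta(\mathbf v)=-\hbar/\varepsilon,
$$

and (S7) gives $d^2\iota(\mathbf v,\mathbf v)=2\varepsilon(1+O(1/t))$. Thus $Y=y+\xi^2+o(1)$ and $\Xi=\xi+o(1)$ on bounded sets. As functions of $\zeta$, the coordinates $y$ and $\xi$ are tame and tend to $Y-\Xi^2$ and $\Xi$.

Apply Lemma 1(a) to each real combination of $\hat y$ and $\hat\xi$. The corresponding unitary groups converge strongly. By Fourier integration, for any test function $\varphi\in\mathscr S(\mathbb R^2)$,

$$
U^*\varphi^{\rm w}(\hat y,\hat\xi)U\to\varphi^{\rm w}(Y-\Xi^2,\Xi)
$$

strongly, together with the adjoints. All these operators are unitarily equivalent, so (K3) gives convergence in trace norm. Therefore

$$
{\rm Tr}\big[P_t\,\varphi^{\rm w}(\hat y,\hat\xi)\big]\to{\rm Tr}\big[\Theta(\hat y+\hat\xi^2)\,\varphi^{\rm w}(\hat y,\hat\xi)\big].
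$$

### C. The limiting profiles

In all cases the rescaled Wigner function tends to the Weyl symbol of $\Theta(\hat y+\hat\xi^2)$. Moyal multiplication by $a=y+\xi^2$ acts on functions of $a$ as $a-\frac14\partial_a^2$. So the symbol of $e^{is(\hat y+\hat\xi^2)}$ is $e^{isa+is^3/12}$.

For periodic $\Theta$ this gives the last line of (3). For a half-line it gives $\int\Theta(u)\,2^{2/3}{\rm Ai}(2^{2/3}(a-u))\,du$, which yields the first two lines. ∎

## III. Position of the rightmost fermion

### A. Comparison with classical regions

Consider a threshold $x\to x_*$ and write $J=J(x)$. Near the turning point, $\partial_Ix\simeq\omega_*/F$ and $\partial_\theta^2x\simeq-F/\omega_*^2$. The region beyond the threshold is therefore approximately $I\ge I_*-J+\kappa\theta^2/2$.

Fix a small $\eta>0$, and then a small window $|I-I_*|\le c_\eta$. For $1\le M\le c_\eta/2\epsilon$, define inside the window

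$$
\mathcal A_\pm=\bigcup_j\big\{I\le I_*\pm M\epsilon-\tfrac12(1\mp\eta)\kappa_j(\theta-\theta_j)^2\big\},
$$

$$
\mathcal B_\pm=\big\{I\ge I_*-J\mp M\epsilon+\tfrac12(1\mp\eta)\kappa\theta^2\big\}.
$$

Add everything below the window to $\mathcal A_+$, and everything above it to $\mathcal B_+$. Let $A_\pm=T[\mathcal A_\pm]$ and $B_\pm=T[\mathcal B_\pm]$, built from the packets

$$
\psi_z=\sqrt{\hbar/\epsilon}\,\sum_\ell f\Big(\frac{I_\ell-I}{\epsilon}\Big)e^{-i\ell\theta}\phi_\ell,\tag{S8}
$$

with $f$ real, smooth and supported in $[-1,1]$.

**Lemma 2.** *One has $A_--R\le P_0\le A_++R$ and $B_--R\le Q\le B_++R$. Each $R$ denotes a self-adjoint operator with $\|R\|_1\le C_{q,\eta}M^{-q}$ for every $q$.*

*Proof.* Let $r=|I-I_*|+\min_j(\theta-\theta_j)^2$. Inside the window, the parabolic form of the tips gives $g\ge cr$ outside $\mathcal A_+$, and $g\le-cr$ on $\mathcal A_-$. In both regions $r\ge cM\epsilon$.

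Since $|g_\theta|\le C\sqrt r$, Lemma 1(b) applies with $\Delta=\sqrt{\epsilon r}$. It bounds $\|P_0\psi_z\|$ outside $\mathcal A_+$, and $\|(1-P_0)\psi_z\|$ on $\mathcal A_-$, by any power of $\epsilon/r$. The set $r\le u\epsilon$ has area $O(u^{3/2}\hbar)$. Integrating, and using (K1) above the window, we get

$$
\|(1-A_+)P_0\|_1+\|A_-(1-P_0)\|_1\le C_{q,\eta}M^{-q}.
$$

For any $0\le T\le1$ and any projector $P$, we have $T=(1-P)T(1-P)+R\le1-P+R$, with $\|R\|_1\le2\|TP\|_1$. Taking $(T,P)=(1-A_+,P_0)$ and $(A_-,1-P_0)$ gives the bounds on $P_0$. The proof for $Q$ is the same, with $r=|I-I_*+J|+\theta^2$. ∎

Put $A_\pm(t)=e^{-itH/\hbar}A_\pm e^{itH/\hbar}$. Lemma 2 implies, for all $t$,

$$
{\rm Tr}\,A_-(t)B_--\frac{C_\eta}M\le{\rm Tr}\,P_tQ\le{\rm Tr}\,A_+(t)B_++\frac{C_\eta}M,\tag{S9}
$$

$$
\|QP_tQ\|\le\|B_+^{1/2}A_+(t)B_+^{1/2}\|+\frac{C_\eta}M .\tag{S10}
$$

We use these bounds by taking $\hbar\to0$, then $M\to\infty$, then $\eta\to0$.

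### B. Airy regime: derivation of Eq. (5)

We treat case (ii) first.

*Geometry.* The point $(I_*-J_1,0)$ lies in $\Omega_t$. So a rightmost point $z_e$ has $I_*-J_1\le I\le I_*$ and $\theta=O(t^{-1/2})$. In this region, points of $\Omega_t$ have $I=I_*-J_1+O(t^{-3/2})$.

Write $S=g(I,\theta_{j_1}+u)$, with $u=\theta-t[\omega(I)-\omega(I_*-J_1)]$. Let $\lambda>0$ be the value of $g_I$ at the tip. At $z_e$ one has $|u|\simeq\sqrt{2J_1/\kappa_{j_1}}$, and $dS$ is a positive multiple of $dx$. Hence

$$
S_I\simeq\lambda\kappa_{j_1}|u|\gamma t\sim t^{1/2},\qquad S_{II}\simeq\lambda\kappa_{j_1}\gamma^2t^2,\qquad\sigma=O(1/t).
$$

*Local limit.* Use the frame (S5) at $z_e$, with $\varepsilon=\epsilon$. By (4), $\epsilon S_{II}/2S_I\simeq1/\Lambda_t$. By (S6), the other second derivatives of $\tilde S/(\epsilon S_I)$ are $O(t^{-1/2}+(t\epsilon)^{1/2})$. The higher derivatives are $O(t^{5/2}\epsilon^2+\epsilon^{1/2})$. Both bounds tend to zero, so we have the tame limits

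$$
\frac{\tilde S}{\epsilon S_I}\to Y+\frac{Y^2}\Lambda,\qquad\frac{x-x_e}w\to Y-\Xi^2 .
$$

With the threshold $x_e+ws$, Lemma 1(a) gives the strong limits

$$
P_\infty=\mathbb 1(-\Lambda\le Y\le0),\qquad Q_\infty=\mathbb 1(Y-\Xi^2>s).
$$

In the variable $y=Y-\Xi^2$, the operator $Y$ is $y-\partial_y^2$. So $P_\infty$ has kernel $K_\Lambda$. By (2) and (K3), it remains to prove ${\rm Tr}\,P_tQ\to{\rm Tr}\,Q_\infty P_\infty$.

*Convergence of the trace.* With the packets of this frame, (S4) gives

$$
{\rm Tr}\,P_tQ=\int\frac{dz}{2\pi\hbar}\,\langle Q\psi_z,P_t\psi_z\rangle .\tag{S11}
$$

The integrand converges at each fixed $\zeta$. Since $P_t$ has rank $O(1/\hbar)$, (K1) shows that actions outside a small fixed window around $I_*$ contribute $O(\hbar^\infty)$. Inside the window put $r=|\iota|+\vartheta^2$. For $r\ge C\epsilon$ we distinguish three regions, with $c$ the constant of Result 2.

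1. *Region $\iota\le\kappa\vartheta^2/4$.* Here $x-x_e\le-c'r$ and $|\partial_\vartheta x|\le C\sqrt r$. Lemma 1(b) gives $\|Q\psi_z\|\le C_q(\epsilon/r)^q$.

2. *Region $I\ge I_*+c/2t$.* The action spread of $\psi_z$ is $O(\hbar^{2/9}/t)$. Up to $O(\hbar^\infty)$, it therefore lies in the range of the projector $\Pi$ on $I_\ell\ge I_*+c/4t$. Take $M=c/(8t\epsilon)\ge c'\hbar^{-2/9}$ in Lemma 2. Then $A_+\Pi=0$, so $\|P_t\Pi\|=\|P_0\Pi\|=O(\hbar^\infty)$. This region is negligible.

3. *The remainder.* Here $r\sim\iota\le C/t$ and $\vartheta^2\le C\iota$. We claim that

$$
S\ge c'(t^{1/2}\iota+t^2\iota^2).\tag{S12}
$$

For small $t\iota$, this follows from the expansion at $z_e$,

$$
S=S_I\iota+\tfrac12S_{II}\iota^2+O\big(t\iota|\vartheta|+\vartheta^2+(t\iota)^3\big).
$$

Otherwise $I$ is at distance $\sim1/t$ from the nearest $I_*-J_m$, because $J_0\le-c/t$. Then $\theta-\omega(I)t$ stays away from all tips, so $S\ge c'$, and (S12) holds again.

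In region 3, (S6) also gives $|S_\iota|\le C(t^{1/2}+t^2\iota)$ and $|S_\vartheta|\le C(t\iota)^{1/2}$. So Lemma 1(b) applies with

$$
\Delta=\epsilon|S_\iota|+\epsilon^{1/2}|S_\vartheta|+(t\epsilon+\epsilon^{1/2})^2\le C\sqrt{\epsilon/r}\;S ,
$$

and gives $\|P_t\psi_z\|\le C_q(\epsilon/r)^q$.

Apart from negligible regions, the integrand in (S11) is thus dominated by $C_q(1+|Y|+\Xi^2)^{-q}$. The operator $Q_\infty P_\infty$ is trace class, being equivalent to the kernel ${\rm Ai}(y+u)$ on $y>s$, $0<u<\Lambda$. Dominated convergence proves (5).

In case (i), use the Cartesian frame $x=x_e+wY$, $p=p_e+\hbar\Xi/w$ at the rightmost point. As in Section II A, $\tilde S/e_t\to Y+\Xi^2$. Put $r=|x-x_e|+(p-p_e)^2$. Uniqueness and nonzero curvature give $\max(x_e-x,S)\ge c'r$ on bounded sets. Lemma 1(b) with $\Delta=\sqrt{wr}$ gives the same domination, and large $|z|$ is negligible by (K1). ∎

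### C. Mean number of fermions beyond $x$

Now let $\hbar^{-4/9}\ll t\ll\hbar^{-2/3}$. The probability and the product in (7) are monotone in $x$, and the product lies between $1-\sum n_m$ and $e^{-\sum n_m}$. It therefore suffices to treat thresholds with $\sum_mn_m\to n\in(0,\infty)$. Since $\sum n_m\ge cJ^2/\hbar$ once $J\ge C/t$, we then have

$$
0<J\le CL,\qquad L=1/t+\hbar^{1/2}.
$$

We show that

$$
{\rm Tr}\,P_tQ\to n.\tag{S13}
$$

Drop the subscripts $\pm$. By (S8), $\langle\phi_\ell,A\phi_{\ell'}\rangle=A^\sharp_k(I)$, where $k=\ell-\ell'$ and $I$ is the midpoint. Here $A^\sharp(I,\theta)$ is the indicator of $\mathcal A$ convolved with the Wigner function of the packet. That function has integral $1$, bounded $L^1$ norm, and action support in $[-\epsilon,\epsilon]$. It decays rapidly in angle on the scale $\hbar/\epsilon$. The same description holds for $B$.

Only $|k|\le2\epsilon/\hbar$ and an interval of actions of length $O(L)$ contribute to ${\rm Tr}\,A(t)B$. On that interval the two regions consist of boundedly many arcs of length $O(L^{1/2})$. Hence

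$$
|A_k^\sharp|,\ |B_k^\sharp|\le C\min(L^{1/2},1/|k|),\tag{S14}
$$

and each $I$-derivative costs a factor $1/\epsilon$.

By (S1), replacing the exact phases by $k\omega(I)t$ changes the trace by at most

$$
C\,\frac L\hbar\sum_{0<|k|\le2\epsilon/\hbar}\frac{t\hbar^2|k|^3}{k^2}=O(Lt\hbar^{1/3})\to0 .
$$

Next apply Poisson summation in $I$. Because $|k|t\ll1/\hbar$, each integration by parts in a nonzero mode gains a factor $\hbar/\epsilon$. Only the zero mode survives, and

$$
{\rm Tr}\,A(t)B=\int\frac{dI\,d\theta}{2\pi\hbar}\,A^\sharp(I,\theta-\omega(I)t)\,B^\sharp(I,\theta)+o(1).
$$

This integral is a signed average, with bounded weight, of overlaps of shifted copies of the two regions. Up to negligible weight, the shifts are $O(\epsilon)$ in action and $O(\hbar^{1/4})$ in angle. We evaluate the overlap uniformly in these shifts.

At fixed $I$, the arcs meet only if $I$ is within $CL^{1/2}/t=O(\epsilon)$ of some $I_*-J_m$. There their lengths equal $(1\mp\eta)^{-1/2}$ times

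$$
\alpha_m=\sqrt{8(J_m)_+/\kappa_{j_m}},\qquad\beta_m=\sqrt{8(J-J_m)_+/\kappa},
$$

up to $O(\sqrt{M\epsilon})$. As $I$ varies, the arcs slide past each other at a rate $\simeq\gamma t$. For two arcs of fixed lengths, the overlap integrated over their relative displacement is the product of the lengths. Bounding the lengths by their extreme values, we find that crossing $m$ contributes

$$
\frac{1+o(1)}{1\mp\eta}\;\frac{\alpha_m\beta_m+O(\sqrt{LM\epsilon})}{2\pi\hbar\gamma t}.
$$

By (6), $\alpha_m\beta_m/2\pi\hbar\gamma t=n_m$. There are $O(tL)$ crossings, so the total error is $O(\sqrt M\,L^{3/2}/\epsilon)$. It tends to zero because $L\ll\hbar^{4/9}$. Now (S9) gives (S13).

### D. Sine regime: derivation of Eq. (7) for $t\le C\hbar^{-1/2}$

Only boundedly many $n_m$ are nonzero. Pass to a subsequence along which each has a limit $n_m^\infty$. For an arm with $n_m^\infty>0$ we have $\alpha_m\beta_m\sim\hbar t$ and $\alpha_m,\beta_m\le Ct^{-1/2}$. Therefore

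$$
\alpha_m^2,\ \beta_m^2\ge c\hbar^2t^3\gg t^{-3/2}\gg\hbar .\tag{S15}
$$

Use the frame

$$
\theta=\beta_m\Xi,\qquad I=I_*-J_m+\frac{\beta_m\Xi}{t\,\omega'(I_*-J_m)}-\frac\hbar{\beta_m}Y .
$$

The coefficients of $Y$ and $\Xi$ in $I$ are $O(t^{-3/2})$. The angle from the tip is

$$
u=\theta-t[\omega(I)-\omega(I_*-J_m)]=\pm\frac{\alpha_m}{2\pi n_m}(1+o(1))\,Y+O(t^{-2}|\zeta|^2).
$$

Its first derivatives are bounded and $O(\alpha_m(1+|\zeta|))$. Its higher derivatives are $O(t^{-2})$. Expanding $g$ at the tip and $x(I,\theta)$ at the turning point, and using (S15), we obtain the tame limits

$$
\frac{\tilde S}{\lambda J_m}\to\Big(\frac Y{\pi n_m^\infty}\Big)^2-1,\qquad
\frac{F\,[x(I,\theta)-x]}{\omega_*(J-J_m)}\to1-4\Xi^2 ,
$$

where $\lambda=g_I$ at the tip $j_m$.

Different arms are separated in action by at least $c/t\gg t^{-3/2}$, so their maps $Z$ are asymptotically orthogonal. Lemma 1(a) therefore applies to their direct sum. It shows that $QP_tQ$ tends strongly to

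$$
\bigoplus_m\mathbb 1(|\Xi|\le\tfrac12)\,\mathbb 1(|Y|\le\pi n_m^\infty)\,\mathbb 1(|\Xi|\le\tfrac12).
$$

Each summand is the sine kernel of density $n_m^\infty$ on an interval of length $1$. The total trace is $n$, which agrees with (S13). By (K3), the determinant (2) tends to $\prod_m\mathcal F_{\sin}(n_m^\infty)$. ∎

### E. Poisson regime: derivation of Eq. (7) for $t\gg\hbar^{-1/2}$

The norm on the right of (S10) is the squared norm of the kernel

$$
\langle\psi_{z'},e^{-itH/\hbar}\psi_z\rangle,\qquad z\in\mathcal A_+,\ z'\in\mathcal B_+,
$$

with respect to $dz/2\pi\hbar$. This kernel vanishes unless $|I-I'|\le2\epsilon$. So each row and each column is supported on a set of measure $O(\epsilon\hbar^{1/4}/\hbar)$.

By (S8), each entry is $\hbar/\epsilon$ times a smoothly weighted exponential sum of length $O(\epsilon/\hbar)$. Its phase has second derivative of size $\sim\hbar t$. Since $t\epsilon\le1$, (K4) and partial summation bound the entry by $C(\hbar/\epsilon)(\hbar t)^{-1/2}$. The Schur test then bounds the norm of the kernel by $C(t\hbar^{1/2})^{-1/2}\to0$.

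Hence $\|QP_tQ\|\to0$, and by (S13) the determinant (2) tends to $e^{-n}$. The product in (7) has the same limit, because $\max_mn_m\le CL/\hbar t\to0$. ∎

## IV. Large time limit

### A. Derivation of Eq. (9)

Fix the value $\bar n(x)=n>0$, so that $J\sim\hbar^{1/2}$. By (S9) and (S10), it suffices to control the time averages of ${\rm Tr}\,A(t)B$ and ${\rm Tr}\,(A(t)B)^2$. These traces involve only the $O(\hbar^{-1/2})$ levels with $|I_\ell-I_*|\le C\hbar^{1/2}$. As in (S14), the matrix elements are $O(d_k)$, where

$$
d_k=\min(\hbar^{1/4},1/|k|)\ \text{ for }|k|\le2\epsilon/\hbar,\qquad d_k=0\ \text{ otherwise}.
$$

The $k=0$ part of ${\rm Tr}\,A(t)B$ does not depend on time. Since $A_0^\sharp$ and $B_0^\sharp$ are smoothed arc lengths divided by $2\pi$, it equals

$$
\frac1{1\mp\eta}\sum_j\int_0^J\frac{du}{4\pi^2\hbar}\,8\sqrt{\frac{u(J-u)}{\kappa\kappa_j}}+o(1)=\frac n{1\mp\eta}+o(1).
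$$

Call the remaining part $\delta(t)$.

Both $|\delta(t)|^2$ and ${\rm Tr}\,(A(t)B)^2$ are nonnegative trigonometric sums. Their frequencies have the form

$$
\big(E_{\ell+k}-E_\ell-E_{\ell'+k'}+E_{\ell'}\big)/\hbar,\qquad|k|,|k'|\le2\epsilon/\hbar .
$$

Majorize the indicator of $[t_0,t_0+\mathcal T]$ by a multiple of a Fejér kernel with spectrum in $[-1/\mathcal T,1/\mathcal T]$. Each time average is then at most $C$ times the sum of the absolute values of the coefficients whose frequency lies in this interval. This bound does not involve $t_0$.

By (K2), each frequency is $(k-k')\omega_*+O(\hbar^{1/6})$, which forces $k=k'$. With $i=\ell-\ell'$, the frequency then equals

$$
\hbar\,ki\,(\omega'(I_*)+o(1))+O(\hbar).
$$

So only terms with $|ki|\le\varrho=C(1+1/\hbar\mathcal T)$ remain. Denoting time averages by a bar,

$$
\overline{|\delta|^2}\le C\hbar^{-1/2}\sum_{k\ne0}d_k^4\Big(1+\frac\varrho{|k|}\Big),\qquad
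\overline{{\rm Tr}\,(A(t)B)^2}\le C\hbar^{-1/2}\sum_{|ki|\le\varrho}d_k^2d_i^2 .
$$

The required sums are

$$
\sum_kd_k^2=O(\hbar^{1/4}),\qquad\sum_kd_k^4=O(\hbar^{3/4}),\qquad\sum_{k\ne0}\frac{d_k^4}{|k|}=O\Big(\hbar\log\frac1\hbar\Big).
$$

There are also $O(\varrho\log(2+\varrho))$ pairs with $0<|ki|\le\varrho$, and each has $d_k^2d_i^2\le\hbar$. Both averages are therefore

$$
O\Big(\hbar^{1/4}+\frac{\log(1/\hbar)}{\mathcal T\hbar^{1/2}}\Big)\to0 .
$$

The operator norm in (S10) is at most $[{\rm Tr}\,(A_+(t)B_+)^2]^{1/2}$. We conclude that

$$
\overline{|{\rm Tr}\,P_tQ-n|}\to0,\qquad\overline{\|QP_tQ\|}\to0 .\tag{S16}
$$

For $0\le K\le\frac12$ one has $\log\det(1-K)=-{\rm Tr}K+O(\|K\|\,{\rm Tr}K)$. This proves (9) for each fixed value of $\bar n(x)$. Monotonicity in $x$ then gives the supremum.

### B. Time-averaged state and GGE

The estimates above are uniform in $\mathcal T$, so (S16) also holds for the infinite-time average at fixed $\hbar$. The spectrum of $H$ is simple. The time average of $P_t$ is thus the GGE kernel

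$$
\bar P=\sum_\ell\langle\phi_\ell,P_0\phi_\ell\rangle\,|\phi_\ell\rangle\langle\phi_\ell| .
$$

By linearity of the trace and convexity of the norm, (S16) gives ${\rm Tr}\,\bar PQ\to n$ and $\|Q\bar PQ\|\to0$.

Let $0\le\varphi\le1$ be a step function of $(x-x_*)/\hbar^{1/2}$ that vanishes near $-\infty$. The generating functional of the time-averaged state is $\overline{\det(1-\varphi P_t)}$, and that of the GGE is $\det(1-\varphi\bar P)$. The same expansion of the determinant shows that both converge to $\exp(-\int\varphi\,|d\bar n|)$. This is the generating functional of the Poisson process in Result 4. ∎
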